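\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\MCFL}{\mathrm{MCFL}}
\newcommand{\WMCFL}{\mathrm{wMCFL}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\rev}{\mathrm{R}}
\newcommand{\lb}{{\vdash}}
\newcommand{\rb}{{\dashv}}
\newcommand{\anch}{{\bullet}}
\newcommand{\free}{{\circ}}
\newcommand{\tied}{{\ast}}
\newcommand{\seam}{{\diamond}}
\newcommand{\rootsym}{{\triangleleft}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cg}{\mathsf{g}}
\newcommand{\pairop}{\mathrm{pair}}
\newcommand{\wrapop}{\mathrm{wrap}}
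\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\role}{role}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cur}{cur}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\pad}{pad}

\begin{document}

\title{Hardest Languages for TAG, MCFG, and Unambiguous Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Greibach, every context-free language is an inverse
  homomorphic image of one fixed context-free language.  It is shown
  that such a hardest language also exists for tree-adjoining grammars
  (TAG), for well-nested multiple context-free grammars (MCFG) of each
  dimension, and for MCFG of each dimension and each rank at least~$2$,
  whereas none exists for rank~$1$.  It is also shown that there is no
  hardest unambiguous context-free language.  Indeed, no language with
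  an unambiguous MCFG is hard even for the unambiguous linear languages.
\end{abstract}

\maketitle

\section{Introduction}

Multiple context-free grammars (MCFG)~\cite{sekmatfujkas91} extend
context-free grammars by letting each nonterminal generate tuples of
strings.  They are a standard model of mild
context-sensitivity~\cite{jos85} and are graded by two parameters.  The
\emph{dimension} bounds the length of the tuples, and the \emph{rank}
bounds the number of nonterminals on the right-hand side of a production.
The well-nested MCFG, in which the tuples of different nonterminals never
interleave, form an important subclass.  In dimension~$2$ they generate
the same string languages as tree-adjoining grammars (TAG) and
combinatory categorial grammars (CCG)~\cite{vijwei94,kan09}.

A language~$L_0$ is a \emph{hardest language} of a family if it belongs
to the family and every member~$L$ of the family can be written
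as~$h^{-1}(L_0)$ for a homomorphism~$h$, where the empty string is
disregarded.  This is a very strict form of completeness.  The reduction
replaces each letter by a fixed string without looking at its neighbors,
so it increases the length only by a constant factor.  A recognition
algorithm for~$L_0$ therefore serves the entire family at essentially the
same cost.  In grammatical terms, a hardest language provides a single
grammar that imitates all others, and everything that is specific to~$L$
is placed in the lexicon~$h$.

Greibach~\cite{gre73} constructed a hardest context-free language, and
the question has since been studied for many families.  There is no
hardest language for the deterministic context-free~\cite{gre74}, the
linear~\cite{boaniv77}, the one-counter~\cite{aut77}, the
regular~\cite{culmau79}, or the linear conjunctive
languages~\cite{mryokh21}.  Hardest languages do exist for conjunctive
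and Boolean grammars~\cite{okh19} and for grammars with left context
operators~\cite{mryokh20}; the last paper also gives an overview of the
known cases.  Recently, Vishnikin and Okhotin~\cite{visokh25} obtained a
hardest context-free language from a categorial grammar with one category
per letter.  To our knowledge, the question has remained open for TAG,
for MCFG of any fixed dimension greater than~$1$, and for the unambiguous
context-free grammars.

For MCFG, the closest earlier result is the Chomsky--Sch\"utzenberger
theorem of Yoshinaka, Kaji, and Seki~\cite{yoskajsek10}.  It supplies a
single generator for each dimension and rank, but the other languages are
obtained from it with the help of a regular constraint and an erasing
homomorphism.  Greibach avoids erasure by means of her normal form.
Lexicalized normal forms are available for MCFG~\cite{engmalman18} and
for well-nested MCFG~\cite{sor13}, but a terminal in every production is
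not by itself what is needed.  A fixed grammar has to compare the
descriptions of a production and of its parent, which are stored at two
letters of the input.  It can do so only while both letters are at the
boundary of the tuple under construction.

We answer all three questions.  Hardest languages exist for TAG, for the
well-nested MCFG of every dimension, and for the MCFG of every dimension
and every rank at least~$2$.  For rank~$1$ there is none in any
dimension, which extends the theorem of Boasson and Nivat~\cite{boaniv77}
on linear languages.  Together with known hierarchy theorems, this
decides the question for every combination of bounds on dimension and
rank.  For unambiguous grammars the answer is negative throughout.  No
language generated by an unambiguous MCFG is hard for the unambiguous
linear languages, so in particular there is no hardest unambiguous
context-free language.

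Our construction resembles the technique that Maletti and
Schiffer~\cite{malsch22} developed to translate TAG into CCG without
lexicon entries for the empty string.  They cut a tree into spines, equip
each node with a look-ahead to its parent, and let the lexicon entry at
the bottom of a spine announce what happens at its top.  The nodes in
between are checked by rules that depend on the given grammar.  No such
rules are available to us, and a lexicon entry can describe only
boundedly many nodes.  We therefore give each leaf two spines, one for
each of its sides, and allow the spines to overlap.  The central lemma
states that in dimension~$k$ it suffices to describe $4k+2$ nodes per
spine.  A fixed grammar compares these descriptions, and Greibach's
device for choosing among lexicon entries turns the lexicon into a
homomorphism.  The two negative results use different methods.  Rank~$1$
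is handled by a pumping argument, and for unambiguous grammars we show
that a hardest language would make the Post correspondence problem
decidable.

\section{Preliminaries}

We let $\nat = \{0, 1, \dotsc\}$ and $[n] = \{1, \dotsc, n\}$.  The empty
string is~$\varepsilon$.  A string~$w$ has length~$\abs w$,
reversal~$w^\rev$, and $\abs w_a$~occurrences of the letter~$a$.  All
alphabets are finite subsets of one countable supply of letters.  A
homomorphism is \emph{nonerasing} if it maps no letter to~$\varepsilon$.

\subsection{Multiple Context-Free Grammars}

An \emph{operation} of \emph{type} $(d_1, \dotsc, d_m) \to d$ over an
alphabet~$\Sigma$ is a tuple $f = \langle \alpha_1, \dotsc, \alpha_d
\rangle$ of strings, called \emph{components}, that consist of letters
of~$\Sigma$ and variables~$x_{i,j}$ with $i \in [m]$ and $j \in [d_i]$.
Every variable occurs exactly once in $\alpha_1 \dotsm \alpha_d$.  The
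numbers $d, d_1, \dotsc, d_m$ are positive, their maximum is the
\emph{dimension} of~$f$, and $m \in \nat$ is its \emph{rank}.  We
apply~$f$ to $m$~tuples of strings by substituting the $j$-th component
of the $i$-th tuple for~$x_{i,j}$.  The operation is \emph{well-nested}
if in $\alpha_1 \dotsm \alpha_d$ the variables of each argument occur in
their natural order, and there is no scattered occurrence of four
variables that belong alternately to two different arguments.

\begin{definition}
  A \emph{multiple context-free grammar} (MCFG) $G = (N, \Sigma, S, P)$
  is given by
  \begin{enumerate}[label=(\roman*)]
  \item a finite set~$N$ of \emph{nonterminals}, each with a positive
    \emph{dimension}, and an alphabet~$\Sigma$ of \emph{terminals},
  \item a \emph{start nonterminal} $S \in N$ of dimension~$1$, and
  \item a finite set~$P$ of \emph{productions} $A \to f(B_1, \dotsc,
    B_m)$, where $f$~is an operation over~$\Sigma$ of type $(\dim B_1,
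    \dotsc, \dim B_m) \to \dim A$.
  \end{enumerate}
\end{definition}

A \emph{derivation tree of~$A$} consists of a root labeled by a
production $A \to f(B_1, \dotsc, B_m)$ and of derivation trees of $B_1,
\dotsc, B_m$ as subtrees.  Its \emph{value} is obtained by applying~$f$
to the values of the subtrees.  The language~$L(G)$ consists of the
values of the derivation trees of~$S$, and $G$~is \emph{unambiguous} if
no two of these trees have the same value.  A nonterminal is
\emph{useful} if it occurs in a derivation tree of~$S$.  The dimension
and the rank of~$G$ are the maxima over its operations, and $G$~is
well-nested if all its operations are.

We write $\MCFL(k, r)$ for the family of languages generated by MCFG of
dimension at most~$k$ and rank at most~$r$, and $\WMCFL(k)$ for the
family generated by well-nested MCFG of dimension at most~$k$.  The
value~$\infty$ stands for the absence of a bound.  Thus $\MCFL(1, 1)$
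contains the linear languages, and $\MCFL(1, 2) = \MCFL(1, \infty)$
contains the context-free languages.  We use the following known facts,
in which $k$~and~$r$ are finite.
\begin{enumerate}[label=(F\arabic*)]
\item \label{f:tag} The family $\WMCFL(2)$ is the family of string
  languages of TAG~\cite{vijwei94,kan09}.
\item \label{f:bin} Every language in $\WMCFL(k)$ has a well-nested MCFG
  of dimension at most~$k$ and rank at most~$2$~\cite{gomkuhsat10}.
\item \label{f:afl} For $r \geq 2$, the family $\MCFL(k, r)$ is closed
  under inverse homomorphisms and under intersection with regular
  languages~\cite{ramsat99}.
\item \label{f:rank} For $k \geq 2$ we have $\MCFL(k, r) \neq \MCFL(k,
  \infty)$~\cite{ramsat99}.
\item \label{f:dim} The language $\{a_1^n \dotsm a_{2k+1}^n \mid n \geq
  1\}$ is not in $\MCFL(k, \infty)$~\cite{sekmatfujkas91}.
\end{enumerate}

\subsection{Homomorphic Reductions}

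\begin{definition}
  A language $L \subseteq \Sigma^*$ \emph{reduces} to $L_0 \subseteq
  \Delta^*$ via a homomorphism $h \colon \Sigma^* \to \Delta^*$ if
  \[ w \in L \iff h(w) \in L_0 \qquad \text{for all } w \in \Sigma^+
    \enspace. \]
  The language~$L_0$ is \emph{hard} for a family if every member of the
  family reduces to it.  It is a \emph{hardest language} of the family if
  in addition it is a member.
\end{definition}

The negative results require an explicit grammar for inverse images.  We
obtain it from the usual product construction.

\begin{lemma}
  \label{lm:product}
  Given an MCFG~$G$ over~$\Delta$ and a nonerasing homomorphism $h \colon
  \Sigma^* \to \Delta^*$, we can construct an MCFG~$G^h$ that generates
  $\{w \in \Sigma^+ \mid h(w) \in L(G)\}$.  If $G$~is unambiguous, then
  so is~$G^h$.
\end{lemma}

\begin{proof}
  Consider the finite transducer with an initial state~$\iota$ and
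  states~$(a, i)$ for $a \in \Sigma$ and $i \in [\abs{h(a)}]$, of which
  the states $(a, \abs{h(a)})$ are final.  From~$\iota$ and from each
  final state it can enter any state~$(a, 1)$, reading the first symbol
  of~$h(a)$ and writing~$a$.  From a nonfinal state~$(a, i)$ it enters
  $(a, i+1)$, reading the next symbol of~$h(a)$ and writing nothing.  For
  each $w \in \Sigma^+$ there is exactly one accepting path that
  writes~$w$.  This path reads~$h(w)$, and there are no other accepting
  paths.

  A nonterminal of~$G^h$ is a nonterminal of~$G$ together with a source
  state and a target state for each component.  To form a production, we
  take a production of~$G$, choose such states for all its nonterminals,
  and choose for each terminal occurrence a transition that reads it.
  Along each component of the operation, the chosen states and
  transitions must connect the source state of that component to its
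  target state.  Each terminal is then replaced by the output of its
  transition.  Finally, a new start nonterminal is rewritten by the
  identity operation to each $\langle S, \iota, q\rangle$ with
  $q$~final.

  A derivation tree of~$G$ with value~$u$ and an accepting path that
  reads~$u$ together determine a derivation tree of~$G^h$ whose value is
  the output of the path.  Every derivation tree of the new start
  nonterminal arises in this way, which proves both claims.
\end{proof}

\section{Plain Grammars}

We first reduce each family of interest to a finite stock of operations.
The transformations are routine, but we need to see that they respect
dimension, rank, and well-nestedness simultaneously.

\begin{definition}
  An operation is \emph{plain} if it has rank at least~$2$, contains no
  terminals, and has no empty component.  A production $A \to \langle
  a\rangle$ with $a \in \Sigma$ is \emph{lexical}.  Given a finite
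  set~$F$ of plain operations, an \emph{$F$-grammar} is an MCFG in which
  every production is lexical or uses an operation of~$F$.  An MCFG is
  \emph{plain} if it is an $F$-grammar for some~$F$.
\end{definition}

\begin{lemma}
  \label{lm:plain}
  Let $G$ have dimension at most~$k$ and rank at most~$r$, where $r \geq
  2$.  Then $L(G) \setminus \{\varepsilon\}$ is generated by a plain MCFG
  with the same bounds, which is well-nested if $G$~is.
\end{lemma}

\begin{proof}
  We first remove empty components.  For each nonterminal~$A$ and each
  nonempty $J \subseteq [\dim A]$ we introduce a nonterminal~$A_J$.  It
  is to generate those tuples of~$A$ whose nonempty components are
  exactly the ones in~$J$, with the empty ones left out.  Given $A \to
  f(B_1, \dotsc, B_m)$, choose sets $J_i \subseteq [\dim B_i]$, where
  $J_i = \emptyset$ is permitted only if $B_i$~generates a tuple of empty
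  strings.  Delete the variables~$x_{i,j}$ with $j \notin J_i$ and the
  arguments with $J_i = \emptyset$, and replace every other~$B_i$
  by~$(B_i)_{J_i}$.  Let $J$ be the set of components of~$f$ that are
  still nonempty.  If $J \neq \emptyset$, these components form a
  production of~$A_J$ after renumbering.  The start nonterminal
  is~$S_{\{1\}}$.

  Second, we remove the terminal occurrences from the nonlexical
  productions one at a time, using new productions $[a] \to \langle
  a\rangle$.  Suppose that $A \to f(B_1, \dotsc, B_m)$ is not lexical and
  contains a terminal.  If some terminal~$a$ is adjacent to a
  variable~$x_{i,j}$, then we delete it and replace~$B_i$ by a new
  nonterminal~$B'$.  The only production of~$B'$ is $B' \to g(B_i, [a])$,
  where $g$~attaches its second argument to the appropriate side of
  component~$j$.  Otherwise some component of~$f$ consists of terminals.
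  We delete its last letter~$a$, and also the component if it becomes
  empty.  At least one component remains because the production is not
  lexical.  The result becomes the only production of a new
  nonterminal~$A'$, and the original production is replaced by $A \to
  g(A', [a])$, where $g$~puts the letter back.  In both cases $g$~has
  rank~$2$ and dimension at most~$k$, and it is well-nested since its
  second argument has a single variable.

  The remaining productions that are neither lexical nor plain have
  rank~$1$ and merely permute and concatenate components.  Only finitely
  many operations arise as compositions of these.  Whenever a chain of
  such productions leads from~$A$ to~$B$ with composition~$g$, and $B \to
  f(B_1, \dotsc, B_m)$ is lexical or plain, we add $A \to (g \circ
  f)(B_1, \dotsc, B_m)$, which is again lexical or plain.  Then we delete
  all productions of rank~$1$.  If $G$~is well-nested, then $g$~does not
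  change the order of the variables, so all three steps preserve
  well-nestedness.
\end{proof}

\begin{corollary}
  \label{cor:subst}
  Let $G$ have dimension at most~$k$ and rank at most~$r$, where $r \geq
  2$, and let $\varepsilon \notin L(G)$.  If each letter~$a$ in~$L(G)$ is
  substituted by a context-free language~$L_a$, then the result has an
  MCFG with the same bounds, which is well-nested if $G$~is.
\end{corollary}

\begin{proof}
  Make~$G$ plain, and add a grammar of dimension~$1$ and rank at most~$2$
  with start nonterminal~$S_a$ for each~$L_a$.  Replace each original
  production $A \to \langle a\rangle$ by $A \to \langle x_{1,1}
  \rangle(S_a)$.
\end{proof}

\section{Spines and Exits}

In this section and the next one, $F$~is a fixed finite set of plain
operations of dimension at most~$k$ and rank at most~$r$, where $r \geq
2$.

An \emph{$F$-tree} is a finite ordered tree whose inner nodes are labeled
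by operations of~$F$ such that the types fit, where the leaves and the
root have dimension~$1$.  If we place distinct letters at its $n$~leaves
and evaluate, then we obtain a string that contains each of these letters
once.  We identify each leaf with its position $p \in [n]$ in that
string.  Every component of the value at a node is then a nonempty
interval of~$[n]$, and the components at one node are disjoint.  A
derivation tree of the start nonterminal of an $F$-grammar has an
underlying $F$-tree.  Its value is $a_1 \dotsm a_n$, where $a_p$~is the
letter in the lexical production at leaf~$p$.

\begin{definition}
  Each leaf~$p$ of an $F$-tree has two \emph{ends} $p^-$~and~$p^+$.  The
  \emph{ends of a node} are the ends $p^-$~and~$q^+$ for all of its
  components $\{p, \dotsc, q\}$.  The \emph{spine} of an end~$e$ is the
  set of nodes that have~$e$ as an end.
\end{definition}

An end of an inner node is an end of exactly one of its children.  Hence
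the spine of~$p^\pm$ is a path that leads from the leaf~$p$, its
\emph{bottom}, to some ancestor of~$p$ or to $p$~itself, its \emph{top}.
The spines of $1^-$~and~$n^+$ reach the root.  All other spines stop when
their end is used in a concatenation.  More precisely, a \emph{seam} of a
plain operation is a factor $x_{i,j} x_{i',j'}$ of one of its components.
For each $p \in [n-1]$ there is exactly one node~$v$ at which a component
ending in~$p$ is concatenated with a component starting with~$p+1$.  This
happens at a seam $x_{i,j} x_{i',j'}$ of the operation at~$v$, and the
tops of $p^+$~and~$(p+1)^-$ are the $i$-th and the $i'$-th child of~$v$.
Every seam at every node arises in this way.

Seams will allow us to compare information about siblings, but they need
not connect all siblings.

\begin{definition}
  The \emph{clusters} of a plain operation are the classes of the least
  equivalence relation on its arguments that relates $i$~and~$i'$ for
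  every seam $x_{i,j} x_{i',j'}$.  The clusters at an inner node are the
  corresponding sets of children.
\end{definition}

All variables of one component belong to the same cluster.  The
components at an inner node~$v$ are thus distributed among the clusters.
We write $\comp(C)$ for the set of components at~$v$ that belong to the
cluster~$C$, and we call their ends the \emph{ends of~$C$}.  The set
$\comp(C)$ consists of at least one and at most~$k$ intervals, and their
union is the set of leaves below the members of~$C$.

Each cluster will communicate with its parent along one spine.  The
spines of all ends of~$C$ pass through~$v$, so their tops lie on the path
from~$v$ to the root.  For every cluster~$C$ we fix one end of~$C$ whose
top is lowest, and call it the \emph{exit} of~$C$.

\begin{example}
  \label{ex:exit}
  Let $\pairop = \langle x_{1,1}, x_{2,1}\rangle$ and $\wrapop = \langle
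  x_{1,1} x_{2,1} x_{1,2}\rangle$.  The first operation has two clusters
  and the second has one.  The productions
  \[ S \to \wrapop(A, B) \quad\; A \to \pairop(S, C) \quad\; S \to
    \langle a\rangle \quad\; B \to \langle b\rangle \quad\; C \to \langle
    c\rangle \]
  generate $a(bc)^*$.  The $F$-tree for~$abc$ is $\wrapop(\pairop(1, 3),
  2)$.  Let $v$ be its root and $u$~its other inner node.  The spine
  of~$1^-$ is $1, u, v$, and the spine of~$1^+$ is $1, u$.  The exits
  at~$u$ are $1^+$~and~$3^-$, and we may take $3^+$ as the exit at~$v$.
  In the tree for $a(bc)^m$, the end~$1^-$ is an end of a cluster at all
  $2m$~inner nodes.  Always choosing the leftmost end would therefore
  overload its spine, whereas $1^-$~is never an exit below the root.
\end{example}

\begin{lemma}
  \label{lm:exit}
  Every end of an $F$-tree is the exit of at most $2k$~clusters.
\end{lemma}

\begin{proof}
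  Let $e$ be the exit of the clusters $C_1, \dotsc, C_m$ at the nodes
  $v_1, \dotsc, v_m$.  These nodes lie on the spine of~$e$, and they are
  distinct because an end of a node belongs to only one of its clusters.
  We list them from bottom to top.

  Let $i < j$, and let $u$ be the child of~$v_j$ on the spine of~$e$.
  Then $u \in C_j$, and $v_i$~is $u$ or a descendant of~$u$.  By the
  choice of the exit, the spine of every end of~$C_i$ reaches at least as
  high as that of~$e$, so every end of~$C_i$ is an end of~$v_j$.
  Consider an interval $\{p, \dotsc, q\} \in \comp(C_i)$.  It is
  contained in a component at~$v_j$.  Since $p^-$~and~$q^+$ are ends
  of~$v_j$, it equals that component.  Its leaves lie below~$u$, so the
  component belongs to~$C_j$.  This proves $\comp(C_i) \subseteq
  \comp(C_j)$.

  If $j = i+2$, then $v_{i+1}$~is $u$ or a descendant of~$u$, so
  $\comp(C_j)$ covers all leaves below~$v_{i+1}$.  As $v_{i+1}$~has at
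  least two children, one of those leaves is not below~$v_i$.  Hence
  $\comp(C_i) \subsetneq \comp(C_{i+2})$.  All these sets have between
  $1$~and~$k$ elements, which yields $m \leq 2k$.
\end{proof}

We can now select the nodes that a lexicon entry has to describe.

\begin{definition}
  A \emph{marking} of an $F$-tree assigns to each node~$v$ a
  set~$\act(v)$ of ends of~$v$, which are called \emph{active} at~$v$,
  such that the following conditions hold.
  \begin{enumerate}[label=(M\arabic*)]
  \item \label{m:one} Every end is active at the bottom and at the top of
    its spine.
  \item \label{m:two} For every inner node~$v$ and every cluster~$C$
    at~$v$, there is a child $u \in C$ with $\act(u) \cap \act(v) \neq
    \emptyset$.
  \end{enumerate}
\end{definition}

\begin{corollary}
  \label{cor:marking}
  Every $F$-tree has a marking in which each end is active at no more
  than $4k+2$ nodes.
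\end{corollary}

\begin{proof}
  Activate each end at the bottom and the top of its spine.  For each
  cluster at a node~$v$, also activate its exit at~$v$ and at the child
  of~$v$ on the spine of the exit.  The bound follows from
  Lemma~\ref{lm:exit}.
\end{proof}

\section{Construction of a Hardest Language}

We proceed in three steps.  We first encode marked trees as strings and
show that the set of codes has a suitable grammar, which depends only
on~$F$.  Then we represent an arbitrary $F$-grammar by a finite lexicon.
Finally, we replace the lexicon by a homomorphism.

\subsection{Encoding Marked Trees}

The \emph{role} of a node~$v$ is $\role(v) = (f, i)$ if $v$~is the $i$-th
child of a node labeled~$f$, and $\role(v) = \rootsym$ if $v$~is the
root.  We treat the finitely many roles as letters.  Let $\Gamma$ consist
of the roles and the five letters $\anch$, $\free$, $\tied$, $\cc$,
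and~$\cg$, and let $\lb$~and~$\rb$ be two further letters.

\begin{definition}
  \label{df:code}
  An \emph{annotated tree} consists of an $F$-tree with $n$~leaves, a
  marking, a number $\nu(v) \in \nat$ for each node~$v$, and numbers
  $\mu(0), \dotsc, \mu(n) \in \nat$ with $\mu(0) = \mu(n) = 0$.  For $e
  \in \act(v)$, the \emph{token} of~$v$ at~$e$ is the string
  \[ s \; \cc^{\nu(v)} \role(v) \enspace, \]
  where $s = \tied$ if $e$~is also active at a child of~$v$, and $s =
  \free$ otherwise.  The \emph{record}~$\rec(e)$ is the concatenation of
  all tokens at~$e$, from the bottom of the spine to its top.  The
  \emph{code} of the annotated tree is the concatenation of the
  \emph{blocks}
  \[ \lb \; \cg^{\mu(p-1)} \, \rec(p^-)^\rev \; \anch \; \rec(p^+) \,
    \cg^{\mu(p)} \; \rb \]
  for $p = 1, \dotsc, n$.  The set of all codes is denoted by~$K_F$.
\end{definition}

A code thus enforces two kinds of equalities.  All tokens of a node carry
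the same number, and the two blocks on either side of a gap agree on the
number of letters~$\cg$.

\begin{example}
  For the tree of~$abc$ in Example~\ref{ex:exit} and the marking of
  Corollary~\ref{cor:marking}, the records in the first block are
  \begin{align*}
    \rec(1^-) &= \free \, \cc^{\nu(1)} (\pairop, 1) \;\; \free \,
                \cc^{\nu(v)} \rootsym \enspace, \\
    \rec(1^+) &= \free \, \cc^{\nu(1)} (\pairop, 1) \;\; \tied \,
                \cc^{\nu(u)} (\wrapop, 1) \enspace.
  \end{align*}
  The first record skips the node~$u$.  In the second one, the
  letter~$\tied$ certifies that the two tokens belong to a child and its
  parent.
\end{example}

\begin{lemma}
  \label{lm:codes}
  The language~$K_F$ has an MCFG of dimension at most~$k$ and rank at
  most~$r$, which is well-nested if all operations of~$F$ are.
\end{lemma}

\begin{proof}
  Let $K'$ be the set of all strings $\lb \, y_1 \, \seam \, y_2 \, \seam
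  \dotsm \seam \, y_n \, \rb$ obtained from annotated trees, where
  $\seam$~is a new letter and $y_p = \rec(p^-)^\rev \anch \rec(p^+)$.
  Substituting the context-free language $\{\cg^m \, \rb \, \lb \, \cg^m
  \mid m \in \nat\}$ for~$\seam$ turns~$K'$ into~$K_F$.  By
  Corollary~\ref{cor:subst} it suffices to generate~$K'$.

  The \emph{ports} of a $d$-tuple are the elements of $[d] \times \{-,
  +\}$.  At a node of an $F$-tree they correspond to the ends of that
  node.  To \emph{write} a letter at the port $(j, -)$ or $(j, +)$ means
  to prepend or to append it to component~$j$, respectively.  For a
  set~$T$ of ports, let $\pad_T^\sigma$ be the operation of rank~$1$ that
  writes the letter~$\sigma$ at all ports of~$T$.  Given $f \in F$, the
  port $(j, -)$ of argument~$i$ is \emph{exposed} if $x_{i,j}$ is the
  first symbol of a component of~$f$, and $(j, +)$ is exposed if
  $x_{i,j}$ is the last symbol of a component.  An exposed port
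  \emph{continues} as the corresponding port of the result.  All other
  ports of the arguments lie at seams.

  We use a start nonterminal~$S'$ and nonterminals $X_{d,T}$ and
  $Y_{d,T,z}$ of dimension~$d$, where $d \in [k]$, $T$~is a set of ports
  of a $d$-tuple, and $z$~is a role.  With $T_0 = \{(1, -), (1, +)\}$,
  the productions are
  \begin{align}
    X_{1,T_0} &\to \langle \free \anch \free \rangle \enspace,
                \label{eq:leaf} \\
    X_{d,T} &\to f'\bigl(Y_{d_1,T_1,(f,1)}, \dotsc,
              Y_{d_m,T_m,(f,m)}\bigr) \enspace, \label{eq:inner} \\
    X_{d,T} &\to \pad_T^{\cc}(X_{d,T}) \enspace, \label{eq:count} \\
    Y_{d,T,z} &\to \pad_T^z(X_{d,T}) \enspace, \label{eq:role} \\
    S' &\to \langle \lb \, x_{1,1} \, \rb \rangle (Y_{1,T_0,\rootsym})
         \enspace. \label{eq:root}
  \end{align}
  A production~\eqref{eq:inner} is present for every $f \in F$ of type
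  $(d_1, \dotsc, d_m) \to d$ and all sets $T, T_1, \dotsc, T_m$ such that
  \begin{enumerate}[label=(\alph*)]
  \item $T_i$~contains all ports of argument~$i$ that are not exposed,
    for each $i \in [m]$, and
  \item every cluster of~$f$ contains an argument~$i$ with an exposed
    port in~$T_i$ that continues as a port in~$T$.
  \end{enumerate}
  The operation~$f'$ is obtained from~$f$ by inserting~$\seam$ into every
  seam and writing one letter at each port in~$T$.  This letter
  is~$\tied$ if the port continues a port of some argument~$i$ that lies
  in~$T_i$, and it is~$\free$ otherwise.

  Below its root, a derivation tree of~$S'$ decomposes uniquely into
  chains.  Read upwards, each chain consists of one production
  \eqref{eq:leaf}~or~\eqref{eq:inner}, any number of
  productions~\eqref{eq:count}, and one production~\eqref{eq:role}.
  Contracting each chain to a node~$v$ yields an $F$-tree.  We let
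  $\act(v)$ correspond to the set~$T$ of the chain, and let $\nu(v)$
  count its productions~\eqref{eq:count}.  The subscripts
  in~\eqref{eq:inner} and~\eqref{eq:root} force $z = \role(v)$.
  Production~\eqref{eq:leaf} expresses~\ref{m:one} for the bottoms of the
  spines, condition~(a) and production~\eqref{eq:root} express it for the
  tops, and condition~(b) expresses~\ref{m:two}.  So we obtain exactly
  the marked $F$-trees with arbitrary~$\nu$.  The chain of~$v$ writes the
  token of~$v$ at each active end, in the direction away from the leaf,
  and writes nothing at the other ends of~$v$.  Hence the value is $\lb
  \, y_1 \, \seam \dotsm \seam \, y_n \, \rb$, and the grammar
  generates~$K'$.  Its operations either have rank at most~$1$ and keep
  the variables in order, or differ from those of~$F$ only by terminals.
  This gives the claimed bounds and well-nestedness.
\end{proof}

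\subsection{Relating Codes and Derivations}

Let $G = (N, \Sigma, S, P)$ be an $F$-grammar.  The number in a token
will name the production at a node together with the production at its
parent.  This corresponds to the look-ahead along spines
in~\cite{malsch22}.

\begin{definition}
  A \emph{link} is a triple $\lambda = (\rho, \rho', z)$ with $\rho \in
  P$ such that either
  \begin{enumerate}[label=(\roman*)]
  \item $\rho'$ is a nonlexical production $A \to f(B_1, \dotsc, B_m)$
    of~$G$, $z = (f, i)$ for some $i \in [m]$, and the left-hand side
    of~$\rho$ is~$B_i$, or
  \item $\rho' = z = \rootsym$ and the left-hand side of~$\rho$ is~$S$.
  \end{enumerate}
  We write $\cur(\lambda) = \rho$, $\nxt(\lambda) = \rho'$, and
  $\role(\lambda) = z$.
\end{definition}

We fix an injective map~$\num$ that assigns a number to every link, to
every production, and to~$\rootsym$, with $\num(\rootsym) = 0$.

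\begin{definition}
  A \emph{trace} for $a \in \Sigma$ is a string
  \[ s_1 \, \cc^{\num(\lambda_1)} \role(\lambda_1) \; \dotsm \; s_m \,
    \cc^{\num(\lambda_m)} \role(\lambda_m) \;\;
    \cg^{\num(\nxt(\lambda_m))} \]
  with $m \in [4k+2]$, links $\lambda_1, \dotsc, \lambda_m$, and $s_1,
  \dotsc, s_m \in \{\free, \tied\}$ such that
  \begin{enumerate}[label=(T\arabic*)]
  \item \label{t:one} $\cur(\lambda_1)$ is a lexical production with the
    letter~$a$, and
  \item \label{t:two} $\nxt(\lambda_{i-1}) = \cur(\lambda_i)$ whenever
    $i \geq 2$ and $s_i = \tied$.
  \end{enumerate}
  The \emph{lexicon} assigns to~$a$ the finite set
  \[ \Lex(a) = \{ \lb \, y^\rev \anch \, y' \, \rb \mid y \text{ and } y'
    \text{ are traces for } a \} \enspace. \]
\end{definition}

\begin{lemma}
  \label{lm:complete}
  If $a_1 \dotsm a_n \in L(G)$, then $\Lex(a_1) \dotsm \Lex(a_n)$
  contains a string of~$K_F$.
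\end{lemma}

\begin{proof}
  Take a derivation tree with value $a_1 \dotsm a_n$ and mark its
  $F$-tree according to Corollary~\ref{cor:marking}.  For each node~$v$,
  let $\lambda(v)$ consist of the production at~$v$, the production at
  the parent of~$v$ (or~$\rootsym$ for the root), and~$\role(v)$.  This
  is a link, and we set $\nu(v) = \num(\lambda(v))$.  For $p \in [n-1]$,
  let $\mu(p)$ be the number of the production at the node where
  $p$~and~$p+1$ are concatenated.

  We claim that $\rec(p^+) \, \cg^{\mu(p)}$ is a trace for~$a_p$.  It has
  at most $4k+2$ tokens.  By~\ref{m:one} its first token belongs to the
  leaf~$p$, which gives~\ref{t:one}.  A token that starts with~$\tied$ is
  directly preceded by the token of a child, which gives~\ref{t:two}.
  The last token belongs to the top~$u$ of the spine.  If $p < n$, then
  the parent of~$u$ is the node where $p$~and~$p+1$ are concatenated, and
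  if $p = n$, then $u$~is the root.  In both cases $\mu(p) =
  \num(\nxt(\lambda(u)))$, which proves the claim.  Symmetrically,
  $\rec(p^-) \, \cg^{\mu(p-1)}$ is a trace for~$a_p$.  Hence the $p$-th
  block of the code is in~$\Lex(a_p)$.
\end{proof}

\begin{lemma}
  \label{lm:sound}
  If $\Lex(a_1) \dotsm \Lex(a_n)$ contains a string of~$K_F$, then $a_1
  \dotsm a_n \in L(G)$.
\end{lemma}

\begin{proof}
  Consider an annotated tree with such a code.  Each block and each
  lexicon entry contains each of $\lb$, $\anch$, and~$\rb$ exactly once.
  So the tree has $n$~leaves, and both $\rec(p^-) \, \cg^{\mu(p-1)}$ and
  $\rec(p^+) \, \cg^{\mu(p)}$ are traces for~$a_p$.  These strings split
  into tokens in only one way.

  Every node~$v$ has an active end, by~\ref{m:one} for leaves and
  by~\ref{m:two} for inner nodes.  Thus a token of~$v$ occurs in a trace,
  and there is a link~$\lambda(v)$ with
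  \[ \num(\lambda(v)) = \nu(v) \qquad \text{and} \qquad \role(\lambda(v))
    = \role(v) \enspace. \]
  Since $\num$~is injective, all tokens of~$v$ name this same link.  We
  label~$v$ by the production $\rho(v) = \cur(\lambda(v))$ and show that
  the result is a derivation tree of~$S$.

  For a leaf~$p$, the first token of~$\rec(p^+)$ belongs to~$p$, so
  $\rho(p)$~is lexical with the letter~$a_p$ by~\ref{t:one}.  The link of
  the root has the role~$\rootsym$, so its production has the left-hand
  side~$S$.  Now let $v$ be an inner node with operation~$f$ and children
  $u_1, \dotsc, u_m$.  We claim that
  \begin{equation}
    \label{eq:next}
    \nxt(\lambda(u_i)) = \rho(v) \qquad \text{for all } i \in [m]
    \enspace.
  \end{equation}
  By~\ref{m:two}, each cluster at~$v$ contains a child~$u_i$ that shares
  an active end~$e$ with~$v$.  In~$\rec(e)$ the token of~$u_i$ is
  directly followed by the token of~$v$, and the latter starts
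  with~$\tied$.  So \eqref{eq:next} holds for this child by~\ref{t:two}.
  Next, consider a seam $x_{i,j} x_{i',j'}$ of~$f$, and let $p$~and~$p+1$
  be the leaves that are concatenated there.  Then $u_i$~and~$u_{i'}$ are
  the tops of $p^+$~and~$(p+1)^-$, and by~\ref{m:one} they supply the
  last tokens of the two records.  The definition of traces yields
  \[ \num(\nxt(\lambda(u_i))) = \mu(p) = \num(\nxt(\lambda(u_{i'})))
    \enspace. \]
  Hence \eqref{eq:next} propagates across seams and holds throughout each
  cluster.

  We have shown that $\lambda(u_i) = (\rho(u_i), \rho(v), (f, i))$.  As
  this triple is a link, the production~$\rho(v)$ uses the operation~$f$,
  and its $i$-th argument is the left-hand side of~$\rho(u_i)$.  So we
  have a derivation tree of~$S$ with the given underlying $F$-tree and
  the letter~$a_p$ at leaf~$p$.  Its value is $a_1 \dotsm a_n$.
\end{proof}

\subsection{Removing the Lexical Choice}

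The last step follows Greibach~\cite{gre73}.  The image of a letter lists
all its lexicon entries, and the grammar skips all but one of them.

Let $\Theta = \Gamma \cup \{\lb, \rb\}$, and let $\#$ be a new letter.
We obtain the language~$L_F$ from~$K_F$ by substituting $\Theta^* \, \lb$
for~$\lb$ and $\rb \, \Theta^* \#$ for~$\rb$.  Given an $F$-grammar~$G$,
we let $h_G(a)$ be the concatenation of all strings of~$\Lex(a)$, in any
fixed order, followed by~$\#$.

\begin{lemma}
  \label{lm:choice}
  For every $F$-grammar~$G$ we have $L(G) = h_G^{-1}(L_F)$.
\end{lemma}

\begin{proof}
  Neither side contains~$\varepsilon$.  The strings of~$L_F$ are those of
  the form
  \[ \alpha_1 y_1 \beta_1 \# \, \dotsm \, \alpha_n y_n \beta_n \# \]
  with $\alpha_p, \beta_p \in \Theta^*$, $y_p \in \lb \, \Gamma^* \rb$,
  and $y_1 \dotsm y_n \in K_F$.  Each image~$h_G(a)$ contains~$\#$ only
  as its last letter, and its factors in $\lb \, \Gamma^* \rb$ are
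  exactly the elements of~$\Lex(a)$.  Consequently, $h_G(a_1 \dotsm a_n)
  \in L_F$ if and only if $\Lex(a_1) \dotsm \Lex(a_n)$ contains a string
  of~$K_F$.  Lemmas \ref{lm:complete}~and~\ref{lm:sound} complete the
  proof.
\end{proof}

We have now collected everything that is needed for the first main
theorem.

\begin{theorem}
  \label{thm:positive}
  For all finite $k \geq 1$ and $r \geq 2$, each of the families
  $\MCFL(k, r)$ and $\WMCFL(k)$ has a hardest language over a two-letter
  alphabet.
\end{theorem}

\begin{proof}
  For $\MCFL(k, r)$, let $F$ be the finite set of all plain operations of
  dimension at most~$k$ and rank at most~$r$.  For $\WMCFL(k)$, let $F$
  consist of the well-nested plain operations of dimension at most~$k$
  and rank~$2$.  In both cases $L_F$~belongs to the family by
  Lemma~\ref{lm:codes} and Corollary~\ref{cor:subst}.  For every
  member~$L$ of the family, $L \setminus \{\varepsilon\}$ is generated by
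  an $F$-grammar by Lemma~\ref{lm:plain} and, in the second
  case,~\ref{f:bin}.  So $L$~reduces to~$L_F$ by Lemma~\ref{lm:choice}.
  Finally, let $\beta$ be an injective homomorphism from the alphabet
  of~$L_F$ into~$\{0, 1\}^*$.  Then $\beta(L_F)$~is in the family by
  Corollary~\ref{cor:subst}, and $L$~reduces to it via $\beta \circ h_G$.
\end{proof}

The homomorphisms are nonerasing and the hardest language~$L_0$ does not
contain~$\varepsilon$.  As in Greibach's theorem, we therefore have $L =
h^{-1}(L_0)$ if $\varepsilon \notin L$, and $L = h^{-1}(L_0 \cup
\{\varepsilon\})$ otherwise.

\section{Non-branching Grammars}

The comparison of two numbers across a gap uses a subtree of its own, so
the construction needs rank~$2$.  We now show that this cannot be
avoided.  The idea is to keep all $2k$~ends of a derivation of rank~$1$
busy with counting.  One end then has to cross a long periodic factor on
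its own, and it can remember only as much as the fixed grammar allows.

\begin{theorem}
  \label{thm:rankone}
  For every finite $k \geq 1$, the family $\MCFL(k, 1)$ has no hardest
  language.
\end{theorem}

\begin{proof}
  Let $G$ be an MCFG of dimension at most~$k$ and rank at most~$1$.
  Suppose that it has $s$~nonterminals and at most $\ell \geq 1$ terminal
  occurrences per production, and let $p = s \cdot k! \cdot \ell + 1$.
  The language
  \[ L = \bigl\{ u \, a_2^n \dotsm a_{2k}^n \bigm| n \in \nat,\, u \in
    \{a_1, b^p\}^*,\, \abs u_{a_1} = n \bigr\} \]
  belongs to $\MCFL(k, 1)$, as witnessed by the productions
  \begin{align*}
    S &\to \langle x_{1,1} \dotsm x_{1,k} \rangle(A) \enspace,
    & A &\to \langle a_1 x_{1,1} a_2, \dotsc, a_{2k-1} x_{1,k} a_{2k}
          \rangle(A) \enspace, \\
    A &\to \langle \varepsilon, \dotsc, \varepsilon \rangle \enspace,
    & A &\to \langle b^p x_{1,1}, x_{1,2}, \dotsc, x_{1,k} \rangle(A)
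          \enspace.
  \end{align*}
  Assume that $L$~reduces to~$L(G)$ via~$h$.  Appending any letter to
  $a_1 \dotsm a_{2k} \in L$ yields a string outside~$L$, so $h$~is
  nonerasing.  The grammar~$G^h$ of Lemma~\ref{lm:product} generates $L
  \setminus \{\varepsilon\}$.  All tuples~$y$ generated by one useful
  nonterminal of~$G^h$ can be completed to strings of~$L$ by the same
  context.  Hence the differences $\abs y_{a_i} - \abs y_{a_1}$ and the
  residue of $\abs y_b$ modulo~$p$ depend only on the nonterminal, where
  letters are counted over all components.  Let $\kappa$ bound the
  absolute values of all these differences.

  Choose $n > \kappa + \ell$, let $D = \abs{h(a_1^{2n} \dotsm
    a_{2k}^{2n})}$, and let $M \geq \ell + p(D+1)$ be a multiple of~$p$.
  We consider
  \[ w = a_1^n \, b^M a_1^n \; a_2^{2n} \dotsm a_{2k}^{2n} \in L
    \enspace. \]
  The string~$h(w)$ consists of $2k$~\emph{regions}, namely $h(a_1^n b^M
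  a_1^n)$ and $h(a_i^{2n})$ for $2 \leq i \leq 2k$.  A derivation tree
  of~$G$ for~$h(w)$ is a chain.  We number its nodes from the leaf
  upwards and refer to them as \emph{times}.  Let $Y_t$ be the set of
  positions of~$h(w)$ that are covered by the tuple at time~$t$.  It is a
  union of at most $k$~intervals.  The first of these sets has at most
  $\ell$~elements, and each step adds at most~$\ell$ more.  A letter
  of~$w$ is \emph{present} at time~$t$ if the first position of its image
  lies in~$Y_t$.  In the derivation tree of~$G^h$ for~$w$ that
  corresponds to our chain, the tuple at time~$t$ consists precisely of
  the present letters.

  Let $m_t$ be the number of present letters~$a_1$.  It grows to~$2n$ in
  steps of at most~$\ell$.  So the times with $\kappa < m_t < 2n -
  \kappa$ form a nonempty interval $\{t_1, \dotsc, t_2\}$ with $m_{t_1} <
  n < m_{t_2}$.  At each of these times and for each~$i$, some but not
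  all letters~$a_i$ are present.  Thus $Y_t$~has a boundary strictly
  inside each of the $2k$~regions, and it cannot have any further
  boundary.  It follows that the tuple has $k$~components, which are the
  maximal intervals of~$Y_t$, and that $Y_t$~meets the first region in a
  suffix.  Let $l_t$ be the first position of this suffix.

  For $j \in [M]$, let $\beta_j$ be the first position of the image of
  the $j$-th letter~$b$, and let $t(j)$ be the first time at which this
  letter is present.  Since $m_{t_1} < n < m_{t_2}$, no~$b$ is present at
  time~$t_1$ and all are present at time~$t_2$.  Hence $t_1 < t(j) \leq
  t_2$, the times~$t(j)$ are nonincreasing in~$j$, and the \emph{offset}
  $\beta_j - l_{t(j)}$ lies in $\{0, \dotsc, \ell - 1\}$.

  Call a step \emph{external} if it adds a position outside the
  factor~$h(b^M)$.  There are at most $D$~external steps.  Divide the
  numbers $\ell + 1, \dotsc, \ell + p(D+1)$ into $D+1$ groups of
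  $p$~consecutive numbers.  To each group we assign the steps between the
  earliest and the latest of its times~$t(j)$.  Different groups receive
  disjoint sets of steps, so some group receives no external step.  By
  the choice of~$p$, this group contains numbers $j < j'$ such that the
  times $t(j)$~and~$t(j')$ agree in the nonterminal of~$G$, in the
  left-to-right order of the $k$~components, and in the offset.

  Between these two times only the leftmost boundary moves, and it moves
  by exactly $(j' - j) \cdot \abs{h(b)}$ positions.  Because $j > \ell$,
  it lies strictly inside~$h(b^M)$ at both times.  The transducer of
  Lemma~\ref{lm:product} is therefore in the same states at corresponding
  boundaries, so the two times carry the same nonterminal of~$G^h$.
  However, their numbers of present letters~$b$ differ by $j' - j$, and
  $0 < j' - j < p$.  This contradicts the fact that the nonterminal
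  determines this number modulo~$p$.
\end{proof}

\section{Unambiguous Grammars}

Lemma~\ref{lm:product} shows that an unambiguous hardest language would
give rise to a recursively enumerable set of unambiguous grammars that
covers all unambiguous languages.  We prove that no such set exists.  The
reason is that its members could serve as checkable certificates for the
unsolvability of instances of the Post correspondence problem.

An \emph{instance} is a pair of nonerasing homomorphisms $\eta_1, \eta_2
\colon \Lambda^* \to \{0, 1\}^*$, where the nonempty alphabet~$\Lambda$
is disjoint from~$\{0, 1\}$.  It is \emph{solvable} if $\eta_1(x) =
\eta_2(x)$ for some $x \in \Lambda^+$, and solvability is
undecidable~\cite{pos46}.  Given an instance, we let $\Sigma = \Lambda
\cup \{0, 1\}$ and
\[ L_i = \{ x^\rev \, \eta_i(x) \mid x \in \Lambda^+ \} \qquad \text{for
  } i \in \{1, 2\} \enspace. \]
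Such languages are familiar from the undecidability of
ambiguity~\cite{can62}.  Each~$L_i$ is generated by the unambiguous
linear grammar with the productions $S_i \to a \, S_i \, \eta_i(a)$ and
$S_i \to a \, \eta_i(a)$ for $a \in \Lambda$.  The instance is unsolvable
if and only if $L_1 \cap L_2 = \emptyset$, and in that case $L_1 \cup
L_2$ has an unambiguous linear grammar as well.

We check a certificate by an inclusion test followed by a comparison of
generating functions.  This scheme goes back to Semenov~\cite{sem73}, who
used it to compare unambiguous grammars with regular languages; see
also~\cite{cle20}.  The additional observation is that inclusion in the
nonregular language $L_1 \cup L_2$ is a linear condition on matrices.
Such conditions can be tested by the standard computation of linear spans
that is used for weighted tree automata~\cite{sei90}.

\begin{lemma}
  \label{lm:span}
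  Let $E$ be the algebra of rational square matrices of some size.  Given
  an MCFG~$H$ over~$\Sigma$, a monoid homomorphism $\varphi \colon
  \Sigma^* \to E$, and a linear subspace~$W$ of~$E$, it is decidable
  whether $\varphi(L(H)) \subseteq W$.
\end{lemma}

\begin{proof}
  To a tuple $(w_1, \dotsc, w_d)$ we assign the tensor $\varphi(w_1)
  \otimes \dotsm \otimes \varphi(w_d) \in E^{\otimes d}$.  Let $f$ be an
  operation of type $(d_1, \dotsc, d_m) \to d$.  Substitute matrices for
  its variables and $\varphi(a)$ for each terminal~$a$, multiply within
  each component, and take the tensor product of the components.  The
  result is linear in each substituted matrix because each variable
  occurs exactly once.  Hence there is a computable multilinear map $\hat
  f \colon E^{\otimes d_1} \times \dotsm \times E^{\otimes d_m} \to
  E^{\otimes d}$ that sends the tensors of the arguments of~$f$ to the
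  tensor of its result.

  Let $V_A^j$ be the span of the tensors of the values of all derivation
  trees of~$A$ with at most $j$~levels.  Then $V_A^0 = \{0\}$, and by
  multilinearity $V_A^{j+1}$ is spanned by the vectors $\hat f(v_1,
  \dotsc, v_m)$, where $A \to f(B_1, \dotsc, B_m)$ is a production and
  each~$v_i$ ranges over a basis of~$V_{B_i}^j$.  The spaces increase
  with~$j$ and have bounded dimension.  We thus reach some~$j$ with
  $V_A^{j+1} = V_A^j$ for all~$A$, after which nothing changes.  Then
  $V_S^j$~is the span of~$\varphi(L(H))$, and we test $V_S^j \subseteq
  W$.
\end{proof}

\begin{lemma}
  \label{lm:inclusion}
  Given an instance and an MCFG~$H$ over~$\Sigma$, it is decidable
  whether $L(H) \subseteq L_1 \cup L_2$.
\end{lemma}

\begin{proof}
  The invertible matrices $\chi(0) = \bigl(\begin{smallmatrix} 1 & 1 \\ 0
    & 1 \end{smallmatrix}\bigr)$ and $\chi(1) = \bigl(\begin{smallmatrix}
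    1 & 0 \\ 1 & 1 \end{smallmatrix}\bigr)$ generate a free monoid, so
  they define an injective homomorphism~$\chi$ on~$\{0, 1\}^*$.  For $i
  \in \{1, 2\}$, extend~$\chi$ to a homomorphism~$\varphi_i$
  on~$\Sigma^*$ by $\varphi_i(a) = \chi(\eta_i(a))^{-1}$ for $a \in
  \Lambda$.  For $x \in \Lambda^+$ and $y \in \{0, 1\}^*$ we get
  \[ \varphi_i(x^\rev y) = \chi(\eta_i(x))^{-1} \, \chi(y) \enspace, \]
  which is the identity matrix~$I$ exactly if $y = \eta_i(x)$.  A
  Kronecker product vanishes exactly if one of its factors does.
  Therefore $w \in L_1 \cup L_2$ if and only if
  \begin{equation}
    \label{eq:zero}
    w \in \Lambda^+ \{0, 1\}^* \qquad \text{and} \qquad (\varphi_1(w) -
    I) \otimes (\varphi_2(w) - I) = 0 \enspace.
  \end{equation}
  Let $\psi(w)$ be the transition matrix of~$w$ in a complete
  deterministic automaton for $\Lambda^+ \{0, 1\}^*$.  Let $\varphi(w)$
  be the block-diagonal matrix with the blocks $\psi(w)$, $\varphi_1(w)
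  \otimes \varphi_2(w)$, $\varphi_1(w)$, $\varphi_2(w)$, and~$1$.  This
  defines a homomorphism~$\varphi$.  The first condition
  in~\eqref{eq:zero} says that all entries of~$\psi(w)$ leading from the
  initial state to a nonfinal state vanish.  After expanding the product,
  the second condition also becomes a system of homogeneous linear
  equations in the entries of~$\varphi(w)$.  So $L_1 \cup L_2 =
  \varphi^{-1}(W)$ for a computable subspace~$W$, and
  Lemma~\ref{lm:span} applies.
\end{proof}

\begin{lemma}
  \label{lm:count}
  There is an algorithm that, given an instance and an unambiguous
  MCFG~$H$ over~$\Sigma$, decides whether
  \begin{equation}
    \label{eq:census}
    \abs{L(H) \cap \Sigma^n} = \abs{L_1 \cap \Sigma^n} + \abs{L_2 \cap
      \Sigma^n} \qquad \text{for all } n \in \nat \enspace.
  \end{equation}
\end{lemma}

\begin{proof}
  If $L(H)$ is empty, then the answer is negative.  Otherwise we remove
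  all nonterminals that are not useful.  Let $\gamma_A(z) = \sum_t
  z^{\lVert t\rVert}$, where $t$~ranges over the derivation trees of~$A$
  and $\lVert t\rVert$~is the total length of the value of~$t$.  Fix a
  context that completes~$A$ to a derivation tree of~$S$, and let it
  contribute $c$~terminals.  By unambiguity, different trees~$t$ yield
  different strings in this context, so at most $\abs\Sigma^{n+c}$ of
  them satisfy $\lVert t\rVert = n$.  Hence all series~$\gamma_A$
  converge for $0 < z < 1/\abs\Sigma$.  For such~$z$, their values form
  the least nonnegative real solution of the polynomial system
  \[ y_A = \sum_{A \to f(B_1, \dotsc, B_m)} z^{\lVert f\rVert} \, y_{B_1}
    \dotsm y_{B_m} \enspace, \]
  in which $\lVert f\rVert$ counts the terminal occurrences in~$f$.
  Indeed, iterating the system $j$~times from zero gives the sums over
  the trees with at most $j$~levels.  These iterates lie below every
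  nonnegative solution, and their limit is a solution.

  By unambiguity, $\gamma_S$~is the generating function of the left-hand
  side of~\eqref{eq:census}.  The generating function of~$L_i$ is $\pi_i
  / (1 - \pi_i)$ with $\pi_i(z) = \sum_{a \in \Lambda} z^{1 +
    \abs{\eta_i(a)}}$, and $\pi_i(z) < 1$ on our interval.  Two power
  series that converge on this interval agree on it exactly if they have
  the same coefficients.  So \eqref{eq:census} holds if and only if, for
  all $0 < z < 1/\abs\Sigma$, the least nonnegative solution of the
  system satisfies
  \[ y_S \, (1 - \pi_1(z)) (1 - \pi_2(z)) = \pi_1(z) (1 - \pi_2(z)) +
    \pi_2(z) (1 - \pi_1(z)) \enspace. \]
  This is a sentence of the first-order theory of the ordered field of
  real numbers, which is decidable~\cite{tar51}.
\end{proof}

\begin{theorem}
  \label{thm:enum}
  Let $\mathcal H$ be a recursively enumerable set of unambiguous MCFG.
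  Then there is an unsolvable instance such that no member of~$\mathcal
  H$ generates the unambiguous linear language $L_1 \cup L_2$.
\end{theorem}

\begin{proof}
  Assume the contrary.  Given an instance, we enumerate the grammars $H
  \in \mathcal H$ and remove their useless productions.  We skip~$H$ if a
  terminal outside~$\Sigma$ remains.  We halt as soon as some~$H$
  satisfies both $L(H) \subseteq L_1 \cup L_2$ and~\eqref{eq:census}.
  These tests are effective by Lemmas
  \ref{lm:inclusion}~and~\ref{lm:count}.

  If the instance is unsolvable, then by assumption some $H \in \mathcal
  H$ generates the disjoint union $L_1 \cup L_2$, and this grammar passes
  both tests.  Conversely, if $H$~passes both tests, then
  \[ \abs{L_1 \cap \Sigma^n} + \abs{L_2 \cap \Sigma^n} = \abs{L(H) \cap
      \Sigma^n} \leq \abs{(L_1 \cup L_2) \cap \Sigma^n} \]
  for all~$n$, so $L_1$~and~$L_2$ are disjoint.  The procedure thus halts
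  exactly on the unsolvable instances.  The solvable instances are
  recursively enumerable as well, so solvability is decidable, which is a
  contradiction.
\end{proof}

The second main theorem is now a short step.

\begin{theorem}
  \label{thm:unamb}
  No language that is generated by an unambiguous MCFG is hard for the
  languages of unambiguous linear grammars.
\end{theorem}

\begin{proof}
  Let $G$ be an unambiguous MCFG.  By Lemma~\ref{lm:product}, the
  grammars~$G^h$ for all nonerasing homomorphisms~$h$ form a recursively
  enumerable set of unambiguous MCFG.  Theorem~\ref{thm:enum} yields an
  unambiguous linear language $L = L_1 \cup L_2$ that none of them
  generates.  Suppose that $L$~reduces to~$L(G)$ via~$h$.  Every string
  of~$L$ starts with a letter of~$\Lambda$ and ends with $0$~or~$1$.  So
  for $w \in L$ and $\sigma \in \Sigma$ we have $\sigma w \sigma \notin
  L$, which shows that $h$~is nonerasing.  Since $\varepsilon \notin L$,
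  we obtain $L = L(G^h)$, a contradiction.
\end{proof}

\section{Classification}

We combine the preceding results and state their consequences for the
best-known families.

\begin{theorem}
  Let $k, r \in \{1, 2, \dotsc\} \cup \{\infty\}$.
  \begin{enumerate}[label=(\roman*)]
  \item The family $\MCFL(k, r)$ has a hardest language if and only if
    either $k < \infty$ and $2 \leq r < \infty$, or $k = 1$ and $r =
    \infty$.
  \item The family $\WMCFL(k)$ has a hardest language if and only if $k <
    \infty$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The positive cases follow from Theorem~\ref{thm:positive} and
  $\MCFL(1, \infty) = \MCFL(1, 2)$.  The case $k < \infty$ and $r = 1$ is
  Theorem~\ref{thm:rankone}.  In the remaining cases, a hardest language
  would belong to $\MCFL(k', r')$ for some finite $k' \leq k$ and finite
  $r' \geq 2$.  By~\ref{f:afl}, so would every language that reduces to
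  it, since adding~$\varepsilon$ does not affect membership in $\MCFL(k',
  r')$.  For $2 \leq k < \infty$ and $r = \infty$, this
  contradicts~\ref{f:rank}.  For $k = \infty$ it contradicts~\ref{f:dim},
  because $\{a_1^n \dotsm a_{2k'+1}^n \mid n \geq 1\}$ has a well-nested
  MCFG of rank~$1$ and dimension $k' + 1$.
\end{proof}

Maletti and Schiffer~\cite{malsch22} proved that every tree-adjoining
language without~$\varepsilon$ is generated by a CCG that has first-order
categories, rules of degree at most~$2$, and no lexicon entries for the
empty string.  Together with~\ref{f:tag} and Theorem~\ref{thm:positive},
this gives the following statement.

\begin{corollary}
  There is a hardest tree-adjoining language $L_0 \subseteq \{0, 1\}^+$.
  It is generated by a CCG with first-order categories, rules of degree
  at most~$2$, and no lexicon entries for the empty string.
\end{corollary}

In particular, if $L_0$~can be recognized in time $O(n^\alpha)$ for some
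$\alpha \geq 1$, then so can every tree-adjoining language.  The same
holds for the hardest languages of all families in
Theorem~\ref{thm:positive}.

Finally, Theorem~\ref{thm:unamb} applies to every family that contains
the unambiguous linear languages and consists of languages with
unambiguous MCFG.

\begin{corollary}
  There is no hardest unambiguous context-free language.  More generally,
  for all $k, r \in \{1, 2, \dotsc\} \cup \{\infty\}$, there is no
  hardest language for the unambiguous MCFG of dimension at most~$k$ and
  rank at most~$r$, nor for the well-nested ones among them.
\end{corollary}

\section{Conclusion}

Greibach's theorem extends to TAG and to every level of the MCFG
hierarchy that has finite dimension and a finite rank of at least~$2$.
The proof keeps the shape of the derivations of a plain grammar and needs
no analogue of the Greibach normal form.  It rests on the observation
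that a derivation can be verified from $4k+2$ nodes on each spine,
provided that every cluster reports to its parent along the spine that
stops first.  For a fixed set of operations, the homomorphism has size
polynomial in the size of the plain grammar.  The theorem fails for
grammars of rank~$1$, and it fails for unambiguous grammars of every
dimension and rank.

The proof for unambiguous grammars is indirect.  It would be interesting
to have an explicit hierarchy of unambiguous languages that explains the
result, as Greibach's hierarchy~\cite{gre74} does in the deterministic
case.  Our arguments also depend on the fact that productions use each
component exactly once.  They therefore do not decide whether hardest
languages exist for grammars with copying, such as indexed grammars, or
for unambiguous conjunctive grammars.

\end{document}
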